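\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Uniqueness of the critical point for stable solutions of $p$-Laplace equations in convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\dv{\operatorname{div}}

\begin{document}
\maketitle

\section{Introduction}
A positive solution of an elliptic Dirichlet problem in a convex domain is expected to inherit something of the shape of the domain. The simplest property one can ask for is that it has {\em only one critical point}.

For the Laplacian in the plane, Payne \cite{Pa} and Sperb \cite{Sp} approached this question through the nodal lines of the directional derivatives. With that method Cabr\'e and Chanillo \cite{CC} proved that a {\em stable} positive solution of $-\Delta u=f(u)$ has exactly one critical point when the boundary has positive curvature. The curvature was allowed to vanish in \cite{DGM}, and it cannot be allowed to change sign \cite{GG}. No convexity of the level sets is assumed in these results, and such convexity can fail for positive solutions \cite{HNS}.

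\bigskip
This paper concerns the same question for
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta_p u:=-\dv(|\nabla u|^{p-2}\nabla u)=f(u)&\mbox{in }\Omega,\\
u>0&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^2$ is convex and $f$ is positive. When $p\neq2$ the equation is degenerate or singular exactly at the points that we want to count.

Two results are closest to ours. Borrelli, Mosconi and Squassina \cite{BMS} proved that the maximum point is unique if $f(t)/t^{p-1}$ is nonincreasing and the superlevel sets of $u$ are already known to be convex. Grossi, Montoro, Sciunzi and Wang \cite{GMSW} considered stable solutions in smooth convex domains, for $p>2$. They showed that the only possible critical points are the absolute maxima and saddles of index zero, and that the set of maxima is a point or a segment.

The theorem of Cabr\'e and Chanillo has thus remained open for the $p$-Laplacian. Can the saddles of index zero occur? Can the maximum be attained along a segment? What happens for $p<2$?

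We answer these questions in Theorem \ref{main}: {\em for every $1<p<\infty$, a stable solution of (\ref{eq}) in a bounded convex planar domain of class $C^{1,1}$ has exactly one critical point.} The boundary may have flat parts, and stability is required only for variations supported away from the critical set. The theorem applies to local minimizers of the energy and to the minimal solutions of the Gelfand problem $-\Delta_pu=\lambda e^u$. For $C^{1,1}$ domains and $f$ as in Section 2, it also removes the hypothesis on the level sets from the result of \cite{BMS}.

\bigskip
The proof in \cite{CC} shows first that all the critical points are nondegenerate. This is not available here: the solution with $f=1$ in a disc has the form $M-C|x|^{p/(p-1)}$. We never describe $u$ near an individual critical point. Nor do we use the Harnack inequality for the linearized equation across the critical set, which is obtained in \cite{DS2} only for $p>3/2$ in the plane.

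The argument has two parts. In the first we prove that the critical set is connected. If it had two components, their order along the nodal set of $\partial_eu$ would define a sign depending continuously on the direction $e$. But this sign changes when $e$ is replaced by $-e$.

In the second part we prove that the critical set is a point. We take as coordinates the direction of $\nabla u$ and the function
$$P=\frac{p-1}{p}|\nabla u|^p+\int_0^uf(t)\,dt$$
of Payne and Philippin \cite{PP}. In these coordinates, a sharpening of their gradient estimate becomes an upper bound on the radius of curvature of the convex hull of the critical set. Hence, unless it is a point, the critical set contains a closed curve. This is excluded by combining Sard's theorem with Hopf's lemma, a device used by Birindelli and Demengel \cite{BD} for singular fully nonlinear operators.

Section 2 contains the hypotheses and the results that we quote. Section 3 deals with the behaviour of $u$ near its critical set and does not use stability. The main theorem is proved in Section 4, and its consequences are given in Section 5.

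\section{Assumptions and known results}
Throughout, $1<p<\infty$ and $q=p/(p-1)$. We suppose:
\begin{itemize}
\item[($\Omega$)] $\Omega\subset\R^2$ is a bounded convex open set with $C^{1,1}$ boundary. Its inner unit normal is denoted by $n$.
\item[(f)] $f\in C([0,\infty))\cap C^1((0,\infty))$, $f>0$ on $(0,\infty)$, and $f'\in L^1(0,1)$.
\end{itemize}
The last condition holds if $f$ is Lipschitz or monotone near $0$.

A solution of (\ref{eq}) is a positive weak solution $u\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$. By \cite{Li}, it belongs to $C^{1,\beta}(\overline\Omega)$ for some $\beta>0$. We set
$$F(t)=\int_0^tf,\qquad M=\max u,\qquad Z=\{x\in\Omega:\nabla u(x)=0\},\qquad N=\Omega\setminus Z.$$
In $N$ we write
$$a=|\nabla u|,\qquad \nu=\frac{\nabla u}{a},\qquad \A=a^{p-2}\big(I+(p-2)\,\nu\otimes\nu\big).$$
Both eigenvalues of $\A$ are comparable to $a^{p-2}$. Let
$$Q(\varphi,\psi)=\int_N\big(\A\nabla\varphi\cdot\nabla\psi-f'(u)\varphi\psi\big).$$

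\begin{defi}\label{stable}
A solution $u$ is stable if $Q(\varphi,\varphi)\geq0$ for all $\varphi\in C^\infty_c(N)$.
\end{defi}

\begin{rema}
This condition is also called semi-stability. It follows from the usual definitions, which allow more test functions. By density it extends to Lipschitz functions with compact support in $N$.
\end{rema}

We shall use the strong maximum principle and Hopf's lemma in the following form.

\begin{theo}[\cite{V}]\label{hopf}
Let $G$ be a bounded connected open set. Let $v\in C^1(\overline G)$ be nonnegative and not identically zero, with $-\Delta_pv$ bounded and nonnegative. Then $v>0$ in $G$. If $v(z)=0$ at a point $z\in\partial G$ where a disc contained in $G$ touches $\partial G$, then $\nabla v(z)\neq0$.
\end{theo}

In particular $\nabla u=|\nabla u|\,n\neq0$ on $\partial\Omega$. Therefore $Z$ is compact, and the coarea formula near $\partial\Omega$ gives
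\begin{equation}\label{L1}
f'(u)\in L^1(\Omega).
\end{equation}
Since $f>0$, the set $Z$ has empty interior.

In $N$ the equation is locally uniformly elliptic. Hence $u\in C^2(N)$ and $-\operatorname{tr}(\A D^2u)=f(u)$ there. For every unit vector $e$, the function $w_e=\partial_eu$ is a $C^1$ weak solution of
\begin{equation}\label{lin}
\dv(\A\nabla w)+f'(u)w=0\quad\mbox{in }N.
\end{equation}

\begin{theo}[\cite{HW}; see also {\cite[Chapter 7]{Sc}}]\label{HW}
Let $w\not\equiv0$ be a $C^1$ weak solution of $\dv(B\nabla w)+bw=0$ in a connected planar open set. Assume that $B$ is $C^1$, symmetric and positive definite, and that $b$ is locally bounded. If $w(x)=0$ and $\nabla w(x)=0$, then $w(x+y)=H(y)+o(|y|^k)$, where $H\neq0$ is a homogeneous polynomial of degree $k\geq2$ with $\dv(B(x)\nabla H)=0$.
\end{theo}

\begin{theo}[\cite{BKK}]\label{sard}
If $v\in C^1(\Omega)\cap W^{2,1}_{loc}(\Omega)$ and $\Omega\subset\R^2$, then the set of critical values of $v$ has measure zero.
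\end{theo}

Finally we need two facts of plane topology (see \cite{Ne}).
\begin{itemize}
\item[(T1)] If a compact set separates the plane, so does one of its components.
\item[(T2)] If $x_1,x_2$ lie in different components of a compact set $Z\subset\Omega$, there is a polygonal cycle in $\Omega\setminus Z$ with winding number $1$ about $x_1$ and $0$ about $x_2$.
\end{itemize}

\section{Regularity near the critical set}
In this section $u$ is any solution of (\ref{eq}), $e$ is a unit vector and $w=w_e$. We first observe that (\ref{lin}) can be tested with functions which do not vanish on $Z$.

\begin{lemme}\label{flux}
Let $\varphi$ be Lipschitz, with compact support in $\Omega$, and locally constant in a neighborhood of $Z$. Then
$$\int_N\A\nabla w\cdot\nabla\varphi=\int_\Omega f'(u)\,w\,\varphi .$$
\end{lemme}
{\em Proof.} By mollification we may take $\varphi$ smooth. Testing (\ref{eq}) with $\partial_e\varphi$ gives
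$$\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\partial_e\nabla\varphi=\int_\Omega f(u)\,\partial_e\varphi.$$
We may integrate by parts on the left because $\nabla\varphi$ has compact support in $N$. We may do so on the right because $f(u)\in C^1(\Omega)$. \hfill$\Box$

\bigskip
The integral estimates in the next proposition are due to Damascelli and Sciunzi \cite{DS1}. We include the short proof of the case that we need.

\begin{prop}\label{reg}
For every compact set $K\subset\Omega$,
$$\int_{K\cap N}a^{2-p}<\infty.$$
Moreover $u\in W^{2,1}_{loc}(\Omega)$, and $u$ is constant on each component of $Z$.
\end{prop}
{\em Proof.} Let $\eta\in C_c^\infty(\Omega)$ be equal to $1$ near $K\cup Z$. The function $w^\varepsilon=\operatorname{sign}(w)(|w|-\varepsilon)_+$ vanishes near $Z$, so Lemma \ref{flux} applies to $\eta^2w^\varepsilon$:
$$\int_{\{|w|>\varepsilon\}}\eta^2\A\nabla w\cdot\nabla w=\int_\Omega f'(u)\,w\,\eta^2w^\varepsilon-2\int_N\eta\, w^\varepsilon\A\nabla w\cdot\nabla\eta .$$
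The right-hand side is bounded independently of $\varepsilon$, since $\nabla\eta$ has compact support in $N$. Letting $\varepsilon\to0$ for two independent directions $e$, we get $a^{p-2}|D^2u|^2\in L^1(K\cap N)$.

The equation gives $f(u)\leq Ca^{p-2}|D^2u|$ in $N$, and $f(u)$ has a positive lower bound on $K$. Hence
$$a^{2-p}\leq Ca^{p-2}|D^2u|^2\quad\mbox{in }K\cap N.$$
This proves the first assertion. By the Cauchy--Schwarz inequality it also shows that $D^2u\in L^1(K\cap N)$.

Now $w^\varepsilon\to w$ uniformly and $\nabla w^\varepsilon\to\chi_N\nabla w$ in $L^1_{loc}(\Omega)$, so $u\in W^{2,1}_{loc}(\Omega)$. By Theorem \ref{sard}, the image under $u$ of a component of $Z$ is an interval of measure zero, that is, a point. \hfill$\Box$

\begin{cor}\label{conn}
The set $N$ is connected.
\end{cor}
{\em Proof.} Otherwise $Z$ separates the plane. By (T1), there is a component $K$ of $Z$ such that $\R^2\setminus K$ has a bounded component $G$. By convexity $\overline G\subset\Omega$.

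On $\partial G\subset K$ the function $u$ is equal to a constant $s$. The weak maximum principle gives $u\geq s$ in $G$, and $u\not\equiv s$ there because $f>0$. Choose a disc in $G$ which touches $\partial G$, at a point $z$. Theorem \ref{hopf} gives $\nabla u(z)\neq0$, although $z\in Z$. \hfill$\Box$

\bigskip
The next proposition replaces the strong maximum principle for (\ref{lin}) across $Z$. It holds for all $p>1$.

\begin{prop}\label{minp}
Let $G$ be an open set with $\overline G\subset\Omega$. If $w\geq0$ in $G$ and $w>0$ on $\partial G$, then $w>0$ in $G$.
\end{prop}
{\em Proof.} Suppose that $w$ vanishes somewhere in $G$, and let $\delta=\min_{\partial G}w$. For $0<t\leq\delta$ set
$$m(t)=|G\cap\{w<t\}|>0,\qquad \mu(t)=\int_{G\cap N\cap\{w<t\}}a^{2-p}.$$
The function $\mu$ is nondecreasing, and it is finite by Proposition \ref{reg}.

For $0<s<t\leq\delta$ let $\varphi=(t-\max(w,s))_+\,\chi_G$. This function is Lipschitz. It equals $t-s$ near $Z\cap G$ and $0$ near $Z\setminus G$. Since $0\leq w\varphi\leq t(t-s)$, Lemma \ref{flux} gives
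$$\int_Na^{p-2}|\nabla\varphi|^2\leq C\,t\,(t-s)\,m(t).$$
By the Sobolev inequality $\|\varphi\|_2\leq C\|\nabla\varphi\|_1$ and the Cauchy--Schwarz inequality,
$$(t-s)^2m(s)\leq C\Big(\int|\nabla\varphi|\Big)^2\leq C\,t\,(t-s)\,m(t)\,\big(\mu(t)-\mu(s)\big),$$
where $C$ does not depend on $s$ and $t$.

As $s\uparrow t$ we have $m(s)\to m(t)$. Hence $\mu'(t)\geq1/(Ct)$ wherever $\mu$ is differentiable. This contradicts $\int_0^\delta\mu'\leq\mu(\delta)<\infty$. \hfill$\Box$

\section{Nodal domains and uniqueness of the critical point}

\begin{theo}\label{main}
Let $1<p<\infty$, and suppose that $(\Omega)$ and {\rm (f)} hold. Then every stable solution of (\ref{eq}) has exactly one critical point in $\overline\Omega$, namely its maximum point.
\end{theo}

\begin{rema}
Stability is used only to prove assertion 1) of Proposition \ref{nodal}. The conclusion therefore holds for every solution which satisfies that assertion.
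\end{rema}

We begin with the nodal domains of the directional derivatives. For a unit vector $e$ let
$$\Omega_e=\{x\in\Omega:w_e(x)>0\},\qquad I_e=\{z\in\partial\Omega:n(z)\cdot e>0\}.$$
By convexity $I_e$ is an open arc. It is exactly the part of $\partial\Omega$ where $w_e>0$.

\begin{prop}\label{nodal}
Let $u$ be a stable solution. For every unit vector $e$:

1) $\Omega_e$ is connected;

2) the interior of every Jordan curve in $\Omega_e$ is contained in $\Omega_e$;

3) $\nabla w_e\neq0$ at every point of $N$ where $w_e=0$.
\end{prop}
{\em Proof.} 1) Since $I_e$ is connected, a single component of $\Omega_e$ contains all the points of $\Omega$ near any given point of $I_e$. Suppose that $D$ is another component. Then $w_e=0$ on $\partial D$. Hence $\varphi_\varepsilon=(w_e-\varepsilon)_+\chi_D$ is Lipschitz with compact support in $N$. By (\ref{lin}) and (\ref{L1}),
$$Q(\varphi_\varepsilon,\varphi_\varepsilon)=\varepsilon\int_Df'(u)\varphi_\varepsilon\longrightarrow0.$$
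Since $Q$ is nonnegative, the Cauchy--Schwarz inequality gives $Q(\varphi_\varepsilon,\psi)\to0$ for every $\psi\in C^\infty_c(N)$. Also $\varphi_\varepsilon\to w_e\chi_D$ in $W^{1,2}_{loc}(N)$. Thus $w_e\chi_D$ is a nonnegative, nonzero weak solution of (\ref{lin}).

By Corollary \ref{conn} and the strong maximum principle for linear equations, this function is positive in all of $N$. That is absurd, since $w_e<0$ near $I_{-e}$.

2) Let $G$ be the interior of the curve. The set $\Omega_{-e}$ is connected, does not meet $\partial G$, and has points arbitrarily close to $\partial\Omega$. So it does not meet $G$. Hence $w_e\geq0$ in $G$, and Proposition \ref{minp} applies.

3) Suppose that $w_e$ and $\nabla w_e$ vanish at $x\in N$. The set $N$ is connected and $w_e\not\equiv0$ in $N$, so Theorem \ref{HW} applies. It gives four short segments issuing from $x$ on which, except at $x$, the function $w_e$ has the signs $+,-,+,-$ in cyclic order.

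Join the two positive segments by a simple polygonal arc in $\Omega_e$, stopped so that it meets each of them once. We obtain a Jordan curve in $\Omega_e\cup\{x\}$ which separates the two negative segments. This contradicts 1) for $-e$. \hfill$\Box$

\bigskip
In $N$, write $\nu=(\cos\theta,\sin\theta)$ and $\tau=(-\sin\theta,\cos\theta)$. The angle $\theta$ is defined modulo $2\pi$ and is locally $C^1$. The subscripts $\nu$ and $\tau$ denote derivatives in these two directions. Let
$$P=\frac{|\nabla u|^p}{q}+F(u),\qquad c=F(M).$$
The function $P$ is continuous in $\overline\Omega$ and $C^1$ in $N$.

\begin{lemme}\label{CR}
In $N$ we have
\begin{equation}\label{cr}
P_\nu=-a^p\theta_\tau,\qquad P_\tau=(p-1)a^p\theta_\nu .
\end{equation}
If $u$ is stable, then $\nabla\theta$ and $\nabla P$ do not vanish in $N$.
\end{lemme}
{\em Proof.} Since $a\nu$ is a gradient, $a_\tau=a\theta_\nu$. Since $\dv\nu=\theta_\tau$, the equation reads $(a^{p-1})_\nu+a^{p-1}\theta_\tau=-f(u)$. These two identities give (\ref{cr}).

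For $x\in N$ and $e=\tau(x)$ we have $w_e(x)=0$ and $\nabla w_e(x)=a\nabla\theta(x)$. So $\nabla\theta(x)\neq0$ by Proposition \ref{nodal}, and then $\nabla P(x)\neq0$ by (\ref{cr}). \hfill$\Box$

\bigskip
We also need some functions attached to the one-dimensional solutions. For $s>0$ and $\lambda\geq F(s)$ let
$$g(\lambda,s)=\big(q(\lambda-F(s))\big)^{1/p},$$
$$\rho(\lambda,s)=\int_s^{F^{-1}(\lambda)}g(\lambda,\sigma)^{p-1}d\sigma,\qquad T(\lambda,s)=\int_s^{F^{-1}(\lambda)}\frac{d\sigma}{g(\lambda,\sigma)}.$$
Here $\lambda$ will always be at most $c$. Then $a=g(P,u)$, and for $\lambda>F(s)$
\begin{equation}\label{der}
\rho_\lambda=T,\qquad\rho_s=-g^{p-1},\qquad T_s=-1/g .
\end{equation}
Let $\kappa=(F^{-1})'$, which is positive and $C^1$ near $c$. The substitution $y=\lambda-F(\sigma)$ gives
$$T=\int_0^{\lambda-F(s)}(qy)^{-1/p}\kappa(\lambda-y)\,dy,$$
and hence
$$T_\lambda=\frac{\kappa(F(s))}{g(\lambda,s)}+\int_0^{\lambda-F(s)}(qy)^{-1/p}\kappa'(\lambda-y)\,dy .$$
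As $s\uparrow M$, uniformly for $F(s)<\lambda\leq c$, the first term tends to $+\infty$ and the second to $0$. Therefore, for small $\delta>0$,
\begin{equation}\label{Tpos}
T_\lambda(\lambda,s)>0\quad\mbox{whenever }s>M-\delta\mbox{ and }F(s)<\lambda\leq c.
\end{equation}
We write $r(s)=\rho(c,s)$ and $U_\delta=\{u>M-\delta\}$.

\bigskip
\noindent{\em Proof of Theorem \ref{main}.} We state three claims, deduce the theorem from them, and prove them afterwards.

\medskip
\noindent{\bf Claim 1.} $Z$ is connected. Consequently $Z=\{u=M\}$, by Proposition \ref{reg}.

\medskip
\noindent{\bf Claim 2.} $P<c$ in $N$. Moreover, for every small $\delta>0$ there is $\varepsilon>0$ such that
\begin{equation}\label{key}
c-P\geq\varepsilon\,r(u)\quad\mbox{in }U_\delta.
\end{equation}

\noindent{\bf Claim 3.} Let $\lambda_0=\max_{\partial U_\delta}P<c$. The map $(P,\theta)$ is a $C^1$ diffeomorphism from $\{x\in U_\delta:\lambda_0<P(x)<c\}$ onto $(\lambda_0,c)\times\R/2\pi\mathbb{Z}$.

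\medskip
Fix $\delta$ so small that these claims and (\ref{Tpos}) hold. Let $X(\lambda,\theta)$ be the inverse of the map in Claim 3, and let $v=u\circ X$. From now on $\nu$ and $\tau$ are regarded as functions of $\theta$.

The vectors $X_\lambda,X_\theta$ form the basis dual to $\nabla P,\nabla\theta$. With $k=\theta_\tau^2+(p-1)\theta_\nu^2$, we find from (\ref{cr})
$$X_\theta=\frac{\theta_\tau\,\tau+(p-1)\theta_\nu\,\nu}{k},\qquad X_\lambda=\frac{\theta_\nu\,\tau-\theta_\tau\,\nu}{a^pk}.$$
Thus $\tau\cdot X_\theta=-a^p\,\nu\cdot X_\lambda$. Since $\nabla u=a\nu$, it follows that
\begin{equation}\label{hod}
\nu\cdot X_\lambda=\frac{v_\lambda}{a},\qquad\nu\cdot X_\theta=\frac{v_\theta}{a},\qquad\tau\cdot X_\theta=-a^{p-1}v_\lambda .
\end{equation}
Define
$$H(\lambda,\theta)=-X\cdot\nu-T(\lambda,v),\qquad R(\lambda,\theta)=\rho(\lambda,v).$$
By (\ref{der}), (\ref{hod}) and $a=g(\lambda,v)$, the derivatives of $v$ cancel in the first derivatives of $H$:
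$$H_\lambda=-T_\lambda(\lambda,v)<0,\qquad H_\theta=-X\cdot\tau .$$
Differentiating the second identity gives $H_{\theta\theta}=a^{p-1}v_\lambda+X\cdot\nu$. Hence
\begin{equation}\label{HR}
H+H_{\theta\theta}=a^{p-1}v_\lambda-T(\lambda,v)=-R_\lambda .
\end{equation}

We now let $\lambda\uparrow c$. Since $P<c$ in $N$, the distance from $X(\lambda,\theta)$ to $Z$ tends to $0$ uniformly in $\theta$. So $T(\lambda,v)$ and $R$ tend to $0$ uniformly. The function $H$ is bounded and monotone in $\lambda$, so it has a limit. We claim that the limit is
$$h(\theta)=\max_{z\in Z}\,(-z\cdot\nu(\theta)),$$
the support function of the convex hull $K$ of $Z$ in the direction $-\nu(\theta)$.

Indeed, fix $\theta$. For $s<M$ close to $M$, let $y_s$ maximize $-x\cdot\nu(\theta)$ on $\{u\geq s\}$. Then $u(y_s)=s$ and $\nabla u(y_s)$ is a positive multiple of $\nu(\theta)$. Thus $y_s=X(\lambda_s,\theta)$ with $F(s)<\lambda_s<c$. As $s\uparrow M$, the sets $\{u\geq s\}$ decrease to $Z$. Hence $-y_s\cdot\nu(\theta)\to h(\theta)$, and $H(\lambda_s,\theta)\to h(\theta)$.

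Since $\rho$ increases with $\lambda$, estimate (\ref{key}) gives
$$R(\lambda,\theta)\leq r(v)\leq\frac{c-\lambda}{\varepsilon}.$$
Multiply (\ref{HR}) by a smooth periodic function $\psi(\theta)\geq0$ and integrate over $(\lambda,c)\times(0,2\pi)$. We get
$$\frac1{c-\lambda}\int_\lambda^c\!\int_0^{2\pi}H\,(\psi+\psi'')\,d\theta\,d\lambda'=\frac1{c-\lambda}\int_0^{2\pi}R(\lambda,\theta)\,\psi\,d\theta\leq\frac1\varepsilon\int_0^{2\pi}\psi\,d\theta.$$
Letting $\lambda\uparrow c$, we conclude that
$$h+h''\leq1/\varepsilon$$
in the sense of distributions.

For a planar compact convex set, $h+h''$ is a nonnegative measure, and every segment contained in the boundary produces an atom of this measure. Hence $\partial K$ contains no segment.

Suppose that $K$ is not a point. Then $K$ has interior points, and every point of $\partial K$ is an extreme point of $K$, so it belongs to $Z$. Thus $Z$ contains the Jordan curve $\partial K$. Since $Z$ has empty interior, there are points of $N$ on both sides of this curve. This contradicts Corollary \ref{conn}. Therefore $Z$ is a single point, and it remains to prove the claims.

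\bigskip
\noindent{\em Proof of Claim 1.} Suppose that $x_1$ and $x_2$ lie in different components of $Z$. Identify $\R^2$ with $\mathbb{C}$ and let $\zeta(x)=(x-x_1)/(x-x_2)$. By a {\em branch} on a set we mean a continuous determination of $\frac1{2\pi}\arg\zeta$ on it.

There is a branch $\alpha_0$ on the complement of the segment $[x_1,x_2]$, and in particular near $\partial\Omega$. By (T2) there is no branch on $N$.

By assertion 2) of Proposition \ref{nodal}, closed curves in $\Omega_e$ have winding number zero about $x_1$ and $x_2$. So there is a branch on $\Omega_e$, and it extends continuously to $I_e$. As $\Omega_e$ and $I_e$ are connected, exactly one such branch agrees with $\alpha_0$ on $I_e$. We call it $\alpha_e$.

Let $y\in N$ with $w_e(y)=0$. By assertion 3), the nodal set near $y$ is a $C^1$ arc with $\Omega_e$ on one side and $\Omega_{-e}$ on the other. Hence $\alpha_e$ and $\alpha_{-e}$ have limits at $y$, and the jump
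$$j_e(y)=\alpha_e(y)-\alpha_{-e}(y)$$
is an integer. These jumps have three properties.

\smallskip
{\em (a) For each $e$, the jumps are not all zero.} Otherwise $\alpha_e$ and $\alpha_{-e}$ would fit together into a branch on $N$.

\smallskip
{\em (b) For each $e$, no two jumps have opposite signs.} Suppose that $j_e(y)>0>j_e(y')$. Go from $y$ to $y'$ along a simple arc in $\Omega_e$, and return along a simple arc in $\Omega_{-e}$. This is a Jordan curve, and the variation of $\frac1{2\pi}\arg\zeta$ along it is $j_e(y')-j_e(y)\leq-2$. But this variation is the difference of the winding numbers of the curve about $x_1$ and $x_2$. For a Jordan curve, that difference is $-1$, $0$ or $1$.

\smallskip
By (a) and (b) we can define $\sigma(e)\in\{-1,1\}$ as the common sign of the nonzero jumps. Since $j_{-e}=-j_e$, we have $\sigma(-e)=-\sigma(e)$.

\smallskip
{\em (c) The function $\sigma$ is locally constant.} Let $j_e(y)\neq0$. Take a short segment in $N$ through $y$ along which $w_e$ has negative derivative. Extend it backwards through $\Omega_e$ to a point $z\in I_e$, and forwards through $\Omega_{-e}$ to a point $z'\in I_{-e}$. If $V$ is the variation of $\frac1{2\pi}\arg\zeta$ along the whole path from $z$ to $z'$, then
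$$j_e(y)=\alpha_0(z)+V-\alpha_0(z').$$
As $e'\to e$, we have $w_{e'}\to w_e$ uniformly in $\overline\Omega$ and in $C^1_{loc}(N)$. So, for $e'$ near $e$, the function $w_{e'}$ has exactly one zero $y'$ on the same path, and is positive before it and negative after it. The same formula gives $j_{e'}(y')=j_e(y)$.

\smallskip
A locally constant function on the unit circle is constant, so it cannot be odd and nonzero. This contradiction proves Claim 1.

\bigskip
\noindent{\em Proof of Claim 2.} The inequality $P\leq c$ is the estimate of \cite{PP}. We prove it under our hypotheses. For $\eta>0$ let $V$ be the increasing solution of
$$\frac{(V')^p}{q}=(1+\eta)\big(c-F(V)\big)+\eta,\qquad V(0)=0,$$
defined until it reaches $M$. It satisfies $-((V')^{p-1})'=(1+\eta)f(V)$.

Fix $z\in\partial\Omega$. By convexity, the function $V^{-1}(u(x))-(x-z)\cdot n(z)$ is nonpositive on $\partial\Omega$. Suppose it has a positive maximum at some $x\in\Omega$. Then $\nabla u(x)\neq0$, and $u$ is touched from above at $x$ by a translate of the function $y\mapsto V(y\cdot n(z))$. Comparing second derivatives gives $f(u(x))\geq(1+\eta)f(u(x))$, which is false.

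Hence $u(z+tn(z))\leq V(t)$ for small $t>0$, and so $|\nabla u(z)|\leq V'(0)$. Letting $\eta\to0$ gives $P\leq c$ on $\partial\Omega$. Also $P=c$ on $Z$, and $P$ has no critical point in $N$. Therefore $P<c$ in $N$.

To prove (\ref{key}), consider in $N$ the operator
$$L\psi=\dv\Big(a^{-p}\Big(\psi_\nu\,\nu+\frac{\psi_\tau}{p-1}\,\tau\Big)\Big).$$
For $\psi=P$, by (\ref{cr}), the vector field is $\theta_\nu\tau-\theta_\tau\nu$, which is $\nabla\theta$ rotated by a right angle. Thus $LP=0$ weakly.

In the rest of this proof $g$, $f$ and $r$ stand for $g(c,u)$, $f(u)$ and $r(u)$. From (\ref{cr}) and $P_\nu=(p-1)a^{p-1}a_\nu+fa$ we obtain
$$\dv(a^{1-p}\nu)=fa^{2-2p}-2a^{1-2p}P_\nu .$$
Also $\partial_s(g^{p-1})=-f/g$ and $g^p-a^p=q(c-P)$. Therefore
$$Lr=-\dv\big(g^{p-1}a^{1-p}\nu\big)=-\frac{qf}{g}\,a^{2-2p}(c-P)+2g^{p-1}a^{1-2p}P_\nu .$$
Let $Y=c-P-\varepsilon r$. Substituting $c-P=Y+\varepsilon r$ and $P_\nu=\varepsilon g^{p-1}a-Y_\nu$, we find
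\begin{equation}\label{LY}
LY=\frac{\varepsilon qf}{g}\,a^{2-2p}\,Y+2\varepsilon g^{p-1}a^{1-2p}\,Y_\nu-\frac{\varepsilon^2a^{2-2p}}{g}\big(2g^{2p-1}-qfr\big).
\end{equation}

Now $r\leq(M-u)g^{p-1}$, and
$$\frac{qf\,(M-u)}{g^p}=\frac{f(u)(M-u)}{F(M)-F(u)}\longrightarrow1\quad\mbox{as }u\uparrow M.$$
So for small $\delta$, independently of $\varepsilon$, we have $qfr<2g^{2p-1}$ in $U_\delta\setminus Z$. Since $P<c$ on the compact set $\partial U_\delta$, we can then choose $\varepsilon>0$ such that $Y\geq0$ on $\partial U_\delta$. On $Z$ we have $Y=0$.

If $Y$ were negative somewhere in $U_\delta$, it would have a negative minimum at a point of $U_\delta\setminus Z$. The right-hand side of (\ref{LY}) is continuous and is negative at that point. Thus $Y$ would be a strict weak supersolution near an interior minimum, contrary to the strong maximum principle. This proves (\ref{key}).

\bigskip
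\noindent{\em Proof of Claim 3.} By (\ref{cr}) and Lemma \ref{CR}, the Jacobian of $(P,\theta)$ is $-a^p(\theta_\tau^2+(p-1)\theta_\nu^2)\neq0$. So it is enough to prove that the map is bijective.

The boundary of $U_\delta$ is a finite union of regular Jordan curves. Every component of $U_\delta$ contains a critical point, so $U_\delta$ is connected by Claim 1. It has no hole, since a hole would contain a local minimum of $u$, whereas $Z=\{u=M\}$. Thus $\partial U_\delta$ is a single Jordan curve with inner normal $\nu$, and
$$\deg(\nabla u,U_\delta,0)=1.$$

Let $\lambda_0<\lambda<c$ and $G=\{x\in U_\delta:P(x)>\lambda\}$. Then $Z\subset G$ and $\overline G\subset U_\delta$, so $\deg(\nabla u,G,0)=1$ as well. The boundary $\partial G=U_\delta\cap\{P=\lambda\}$ is a finite union of $C^1$ Jordan curves. Orient them so that $G$ lies on the left. By (\ref{cr}), their tangent is then a positive multiple of $\theta_\tau\tau+(p-1)\theta_\nu\nu$, and the derivative of $\theta$ along this vector is positive.

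Hence each curve contributes at least $1$ to the degree. So there is only one curve, and $\theta$ takes each value modulo $2\pi$ exactly once on it. This proves Claim 3 and completes the proof of Theorem \ref{main}. \hfill$\Box$

\section{Further results}
In this section $(\Omega)$ and (f) are in force. The argument at the beginning of the proof of Claim 3 applies to every level, and gives the following.

\begin{cor}
If $u$ is a stable solution of (\ref{eq}) and $0<s<M$, then $\{u=s\}$ is a single Jordan curve of class $C^2$.
\end{cor}

We next give three classes of solutions for which stability is automatic. Let
$$J(v)=\int_\Omega\Big(\frac{|\nabla v|^p}{p}-F(v)\Big).$$

\begin{cor}\label{classes}
A solution $u$ of (\ref{eq}) has exactly one critical point in each of the following cases:

1) $J(u)\leq J(u+\varphi)$ for all $\varphi\in C_c^\infty(\Omega)$ with small $C^1$ norm;

2) $f(0)>0$ and $u$ is the minimal solution, that is, it lies below every other solution;

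3) $f(t)/t^{p-1}$ is nonincreasing.
\end{cor}
{\em Proof.} It suffices to check Definition \ref{stable}. Let $\varphi\in C_c^\infty(N)$.

1) The function $t\mapsto J(u+t\varphi)$ is $C^2$ near $0$, and its second derivative at $0$ is $Q(\varphi,\varphi)$.

2) We argue as in \cite{CS}. Since $0$ is a subsolution and $u$ is a supersolution, a minimizer of $J$ among the functions $v\in W_0^{1,p}(\Omega)$ with $0\leq v\leq u$ solves the equation. It is nonzero because $f(0)>0$, so it is positive, and by minimality it equals $u$. Thus $J(u-t|\varphi|)\geq J(u)$ for small $t>0$. The first derivative in $t$ vanishes at $0$, so $Q(\varphi,\varphi)=Q(|\varphi|,|\varphi|)\geq0$.

3) The hypothesis means that $f'(t)\leq(p-1)f(t)/t$. Since $\A\nabla u=(p-1)|\nabla u|^{p-2}\nabla u$, testing (\ref{eq}) with $\varphi^2/u$ gives
$$\int_Nf'(u)\varphi^2\leq(p-1)\int_Nf(u)\frac{\varphi^2}{u}=\int_N\A\nabla u\cdot\nabla\frac{\varphi^2}{u}\leq\int_N\A\nabla\varphi\cdot\nabla\varphi .$$
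\hfill$\Box$

\begin{rema}
Case 2) covers the minimal solutions for $f(u)=\lambda e^u$ and $f(u)=\lambda(1+u)^m$, whenever they exist. In case 3) we obtain the conclusion of \cite[Theorem 1.1]{BMS} without assuming that the superlevel sets are convex. On the other hand \cite{BMS} allows corners, which we do not treat. Our proof uses the regularity of the boundary to know that $\nabla u$ extends continuously to $\partial\Omega$ and does not vanish there.
\end{rema}

\end{document}
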